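\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{quest}[equation]{Question}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\di}{div}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\tX}{\widetilde X}
\newcommand{\bX}{\overline X}

\title[Graphs of LNE surface singularities]{Resolution graphs of
Lipschitz normally embedded surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

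\begin{abstract}
Which topological types of normal complex surface singularities carry a
Lipschitz normally embedded (LNE) analytic structure? We give an explicit
combinatorial answer for all resolution graphs whose fundamental cycle
satisfies an inequality of Halphen type, and we list the LNE minimally
elliptic singularities. For unrestricted graphs we prove that the question
is at least as hard as the solvability of polynomial systems over $\C$.
In particular it is NP-hard.
\end{abstract}

\maketitle

\section{Introduction}

A normal surface singularity $(X,o)\subset(\C^N,0)$ has two natural metrics:
the distance in $\C^N$, and the infimum of the lengths of paths in $X$.
It is {\it Lipschitz normally embedded} (LNE) if their ratio is bounded near
$o$ \cite{BM}. This is a property of the analytic type. The topological type
is encoded by the graph $\Gamma$ of the minimal good resolution $\tX\to X$.
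The following problem is one of the open questions in the survey of Fantini
and Pichon \cite[\S3]{FP}.

\begin{quest}\label{q}
Which graphs $\Gamma$ are the graphs of LNE singularities? Can they be
recognized by a combinatorial criterion?
\end{quest}

Let $Z=\sum m_vE_v$ be the fundamental cycle of $\Gamma$, and let $\m$ be the
maximal ideal of $(X,o)$. A vertex $v$ is an {\it L-node} if
$l_v:=-ZE_v>0$. The basic restriction on $\Gamma$ is due to Belotto da Silva,
Fantini and Pichon.

\begin{thm}[{\cite[Theorem 1.1(i),(ii)]{BFP}}]\label{t:BFP}
If $(X,o)$ is LNE, then $\m\cO_{\tX}=\cO_{\tX}(-Z)$, and $m_v=1$ at every
L-node.
\end{thm}

They also prove that the graph of an LNE singularity determines its inner
rates and the topology of its polar and discriminant curves. In the other
direction, Neumann, Pedersen and Pichon found an analytic criterion in terms of
test curves \cite{NPP1}, and deduced that a rational singularity is LNE if and
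only if $Z$ is reduced \cite{NPP2}. Further LNE germs are the superisolated
singularities whose tangent cone has only ordinary multiple points \cite{MP},
and the example in the appendix of \cite{BFP}.

To state our criterion, delete the L-nodes from $\Gamma$. The remaining
connected subgraphs are the {\it Tjurina components}. Let $T$ be one of them,
and let $z=\sum z_vE_v$ be its own fundamental cycle. We regard each edge from
$T$ to an L-node as an arrow of $T$, with $z=0$ at the arrowhead. Arrows are
counted among the edges of $T$. Put $\zeta(v)=z_v/m_v$.

\begin{defn}\label{d:adm}
The graph $\Gamma$ is {\it admissible} if
\begin{enumerate}
\item[(A0)] $m_v=1$ at every L-node, and all Tjurina components are rational,
\end{enumerate}
and each Tjurina component $T$ (which is then a tree) satisfies
\begin{enumerate}
\item[(A1)] $|m_vz_w-z_vm_w|\le1$ for every edge $vw$ of $T$;
\item[(A2)] $\zeta(u)\ge\min\{\zeta(v),\zeta(w)\}$ whenever $u$ lies between
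$v$ and $w$ in $T$.
\end{enumerate}
\end{defn}

Here and below smooth points count as rational singularities. For a cycle $Y$
set $p_a(Y)=1-\chi(Y)$ and $d(Y)=-ZY$.

\begin{thm}[Cf. Section \ref{s:large}]\label{t:main}
Let $Y$ run over the cycles with $0<Y\le Z$ and $p_a(Y)\ge1$.
\begin{enumerate}
\item Assume that $d(Y)\ge\min\{2p_a(Y)+1,\,p_a(Y)+3\}$ for all $Y$. Then
$\Gamma$ is the graph of an LNE singularity if and only if it is admissible.
\item If $\Gamma$ is admissible and $d(Y)\ge 2p_a(Y)+1$ for all $Y$, then every
singularity with graph $\Gamma$ is LNE.
\item If every singularity with graph $\Gamma$ is LNE, then $\Gamma$ is
admissible and $d(Y)\ge p_a(Y)+2$ for all $Y$.
\end{enumerate}
\end{thm}

The graph may have cycles and curves of any genus. For an individual
singularity the inequalities can be replaced by a condition on the blow-up.

\begin{thm}[Cf. Section \ref{s:large}]\label{t:blow}
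Assume that the blow-up of $\m$ is normal with only rational singularities.
Then $(X,o)$ is LNE if and only if $\m\cO_{\tX}=\cO_{\tX}(-Z)$ and $\Gamma$ is
admissible.
\end{thm}

Rational and superisolated singularities satisfy this assumption, so Theorem
\ref{t:blow} is a common extension of the theorems of \cite{NPP2} and \cite{MP}.
Its proof uses neither of them.

\begin{cor}[Cf. Section \ref{s:ell}]\label{c:ell}
A minimally elliptic singularity is LNE if and only if $-Z^2\ge3$ and one of
the following holds:
\begin{enumerate}
\item it is simple elliptic or a cusp;
\item the exceptional configuration of its minimal resolution is obtained from
a Kodaira fibre of type $IV$, $IV^*$ or $I_n^*$ by lowering the
self-intersections of at least three components, all of multiplicity one.
\end{enumerate}
\end{cor}

Without a hypothesis on the degrees, Question \ref{q} contains the
representability problem for matroids.

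\begin{thm}[Cf. Section \ref{s:arr}]\label{t:univ}
\
\begin{enumerate}
\item To every simple matroid $M$ of rank three one can attach an admissible
graph $\Gamma(M)$, with all genera zero, which is the graph of an LNE
singularity if and only if $M$ is representable over $\C$.
\item From a system of polynomial equations over $\Z$ one can compute in
polynomial time an admissible graph which is the graph of an LNE singularity if
and only if the system has a complex solution.
\end{enumerate}
In particular, unless ${\rm P}={\rm NP}$, no criterion which can be checked in
polynomial time answers Question \ref{q} for all graphs.
\end{thm}

\begin{rem}
(1) The number $p_a(Y)+3$ in Theorem \ref{t:main}(1) cannot be lowered. A single
vertex of genus $2$ and self-intersection $-4$ is admissible. By Lemma
\ref{l:inj} and \cite{FS}, the projectivized tangent cone of an LNE singularity
with this graph would be a smooth curve of genus $2$ and degree $4$, and there
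is no such curve.

(2) Two things are left open. The graphs $\Gamma(M)$ have cycles, and we do not
know whether Question \ref{q} remains hard for rational homology sphere links.
Also, the bounds in parts (2) and (3) of Theorem \ref{t:main} agree only for
$p_a(Y)=1$.
\end{rem}

\section{Preliminary}\label{s:pre}

We test the LNE property on the fibres of linear forms, and we measure paths by
their diameter.

\begin{defn}
Let $(S,P)\subset\C^n$ be a surface germ. A function $t$ vanishing at $P$ is
{\it tame} at $P$ if there is a constant $K$ such that any two points $p,p'$
near $P$ with $t(p)=t(p')\ne0$ are joined, in their fibre, by a path of diameter
at most $K|p-p'|$.
\end{defn}

This does not depend on the embedding. To verify it, it suffices to show that
every sequence of such pairs tending to $P$ has a subsequence along which there
are paths of diameter $O(|p-p'|)$. The symbols $O$, $o$ and $\asymp$ will refer
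to such sequences.

Let $X_0\to X$ be the blow-up of $\m$. A point $P_0$ of its exceptional curve is
a line in $\C^N$. If the linear form $t$ does not vanish on this line, then
$(t,x/t)$ embeds $(X_0,P_0)$. The next lemma is a complex variant of the link
criterion of Mendes and Sampaio \cite{MS}.

\begin{lem}\label{l:fib}
If $(X,o)$ is LNE, then every such $t$ is tame at $(X_0,P_0)$. Conversely, if
for every $P_0$ some such $t$ is tame at $P_0$, then $(X,o)$ is LNE.
\end{lem}

\begin{proof}
First, $X$ is LNE as soon as any two points $x,x'$ near $o$ are joined by a path
of diameter $O(|x-x'|)$. Indeed, a compact representative of $X$ is a finite
union of closed LNE sets \cite{Ku}. Go from $x$, inside one of them, to the last
point of the path lying in that set, and repeat. Each set is used at most once,
and each step has length $O(|x-x'|)$.

By Whitney's lemma \cite{Wh}, every limit of tangent planes $T_xX$ with
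$x\to P_0$ contains the line $P_0$. Hence the norm of $dt|_{T_xX}$ is bounded
below near $P_0$. Lift segments of the $t$-plane orthogonally to the fibres. For
$x$ near $P_0$ and $|s-t(x)|\le\epsilon|t(x)|$ this gives a point
$\Phi(x,s)\in X$, continuous in $(x,s)$, with
\[
t(\Phi(x,s))=s,\qquad |\Phi(x,s)-x|=O(|s-t(x)|).
\]
On the fibre $\{t=s\}$, distances in $X$ are $|s|$ times distances in $X_0$.

Assume that $X$ is LNE, and let $x,x'\to P_0$ with $t(x)=t(x')=s$. Then
$|x-x'|=o(|s|)$, so $\Phi(\cdot,s)$ is defined on a path of length $O(|x-x'|)$
from $x$ to $x'$. It moves this path into the fibre, and the diameter remains
$O(|x-x'|)$.

For the converse take $x,x'\to o$ with $|x'|\le|x|$. If $|x-x'|\asymp|x|$, we
join both points to $o$ inside the ball of radius $|x|$, using the conic
structure. Otherwise we may assume that $|x-x'|=o(|x|)$ and that both points
tend to the same $P_0$. We then go from $x'$ to $\Phi(x',t(x))$ and use tameness.
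\end{proof}

Let $\rho\colon\tX\to\bX$ contract the Tjurina components, and let
$C=\bigcup C_v$ be the reduced exceptional curve of $\bX$. Its components are
indexed by the L-nodes. If the conclusions of Theorem \ref{t:BFP} hold, then
$\bX$ is the normalization of $X_0$, and $\m\cO_{\bX}=\cO_{\bX}(-C)$ is
invertible. The coordinates then define a map $\varphi\colon C\to\PP^{N-1}$, and
$\varphi^*\cO(1)=\cO_C(-C)$ has degree $l_v$ on $C_v$.

\begin{lem}\label{l:inj}
If $(X,o)$ is LNE, then $\varphi$ is injective. Hence $\bX\to X_0$ is a
homeomorphism.
\end{lem}

\begin{proof}
Assume that $P\ne P'$ lie over $P_0$. As $t$ is an open map, there are $p\to P$
and $p'\to P'$ with $t(p)=t(p')\neq0$. By Lemma \ref{l:fib} they are joined in
$\bX\setminus C$ by paths whose images shrink to $P_0$. This is impossible,
because the fibre of $\bX\to X_0$ over $P_0$ is finite.
\end{proof}

We use the following facts from \cite{Ar} and \cite[\S12]{Li}. A singularity
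$(S,P)$ is rational if and only if its fundamental cycle $z$ has $p_a(z)\le0$.
In that case $\chi(Y)\ge1$ for every cycle $Y>0$ on a resolution, the maximal
ideal $\m_P$ generates $\cO(-z)$, and every nef line bundle is globally
generated and has vanishing $H^1$.

Finally, let $t$ be a function on a rational $(S,P)$ with reduced zero curve.
Take a resolution on which $\di(t)$ has normal crossings. Let $T$ be its tree,
with one arrow for each branch of $\{t=0\}$, and let $m_v$ be the multiplicities
of $t$. For a cycle $z$ on $T$, extended by $0$ to the arrowheads, put
$\zeta=z/m$ and
\[
f(v,w)=m_vz_w-z_vm_w=m_vm_w\,(\zeta(w)-\zeta(v)).
\]
Since $\di(t)E_v=0$, summation over the edges $vw$ at a vertex $v$ gives
\begin{equation}\label{eq:bal}
\textstyle\sum_w f(v,w)=m_v\cdot zE_v .
\end{equation}
We say that an edge {\it rises} from $v$ to $w$ if $f(v,w)>0$. If $z$ satisfies
(A1), then \eqref{eq:bal} reads
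\begin{equation}\label{eq:count}
\#\{\text{edges rising to }v\}-\#\{\text{edges rising from }v\}=-m_v\cdot zE_v .
\end{equation}

\section{The conditions (A1) and (A2) are necessary}\label{s:nec}

\begin{prop}\label{p:nec}
If $(X,o)$ is LNE, then every rational Tjurina component $T$ satisfies
{\rm(A1)} and {\rm(A2)}.
\end{prop}

\begin{proof}
Let $P\in\bX$ be the image of $T$. Choose $t$ as in Lemma \ref{l:fib} and put
$y=(t,\;x/t-(x/t)(P))$. Then $t$ is tame when distances are measured by $y$.
Blow up points over $P$ until the components of $y$ generate an invertible ideal
$\cO(-z')$, and let $T^+$ be the resulting tree. The cycle $z'$ is anti-nef, and
$z'_v\le m_v$ because $t$ is a component of $y$. Put $\zeta'=z'/m$. We prove
(A1) and (A2) for $z'$, and then we identify $z'$.

\smallskip
{\it Step 1: $z'$ satisfies {\rm(A1)}.}
Assume that $D=|m_vz'_w-z'_vm_w|\ge2$ for an edge $vw$. Let $y_1$ be a component
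of $y$ which generates $\cO(-z')$ at the corresponding node. As $D\ne0$, we can
absorb units into local coordinates $(a,b)$ so that
\[
t=a^{m_v}b^{m_w},\qquad y_1=a^{z'_v}b^{z'_w}.
\]
There is a pair of roots of unity $(\alpha,\beta)\ne(1,1)$ such that both
monomials agree at $p=(a,b)$ and at $p'=(\alpha a,\beta b)$. Let $p$ tend to the
node. Since $y/y_1$ is holomorphic, $|y(p)-y(p')|=o(|y_1(p)|)$. So $y_1$ changes
by a factor $1+o(1)$ along the path from $p$ to $p'$ given by tameness. Now
$a^D$ and $b^D$ are Laurent monomials in $t$ and $y_1$. By continuity the path
stays in the chart, and $a$ and $b$ change by factors $1+o(1)$. Hence it cannot
end at $p'$.

\smallskip
{\it Step 2: $z'$ satisfies {\rm(A2)}.}
Let $u$ lie strictly between $v$ and $w$, and put
$r=\min\{\zeta'(v),\zeta'(w)\}$. Take $p,p'$ in the same fibre, tending to
general points of $E_v$ and $E_w$. They are joined by paths on which
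$|y|=O(|t|^r)$. As $T^+$ is a tree, these paths pass over a fixed circle in
$E_u$ which avoids the nodes. There $|y|\asymp|t|^{\zeta'(u)}$, so
$\zeta'(u)\ge r$.

\smallskip
{\it Step 3: $z'$ is the fundamental cycle $z$ of $T^+$.}
We have $z\le z'$. In this step `rising' refers to $z'$. We claim that
$z_w=z'_w$ whenever an edge rises from some $v$ to $w$. If not, choose a
counterexample with $r=\zeta'(v)$ minimal.

If $v$ is an arrowhead, then $z'_w=1=z_w$. If $v$ is a vertex with $m_v=1$, then
$\zeta'(w)>\zeta'(v)\ge1$, which contradicts $z'_w\le m_w$. Hence $m_v\ge2$, and
\[
\zeta(w)\le r+\frac1{m_vm_w}-\frac1{m_w}<r .
\]
Let $u$ minimize $\zeta$ on the set $A=\{\zeta'>r\}$. Then $\zeta(u)<r$, so
$z_u\ne z'_u$. Let $u'$ be a neighbour of $u$ outside $A$. The edge rises from
$u'$ to $u$, so $\zeta'(u')=r$ by the minimality of $r$. As $r>0$, $u'$ is not
an arrowhead, and by \eqref{eq:count} some edge rises to $u'$. Using the
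minimality again we get $\zeta(u')=r>\zeta(u)$.

Thus $\zeta\ge\zeta(u)$ at all neighbours of $u$, with strict inequality outside
$A$. By \eqref{eq:bal} for the anti-nef cycle $z$, all neighbours of $u$ lie in
$A$ and minimize $\zeta$ too. Since $T^+$ is connected, this gives $v\in A$,
a contradiction. The claim is proved.

If $z'E_w<0$, then some edge rises to $w$, so $z_w=z'_w$. Therefore
$z'(z'-z)=0$ and $(z'-z)^2=-z(z'-z)\ge0$, that is, $z'=z$.

\smallskip
The fundamental cycle of $T^+$ is the pullback of that of $T$. A blow-up does
not change $\zeta$ at the old vertices, and the blow-up of a node replaces an
edge by two edges with the same value of $f$. So (A1) and (A2) hold on $T$.
\end{proof}

\section{Tame functions on rational singularities}\label{s:loc}

Let $(S,P)$, $t$ and $T$ be as at the end of Section \ref{s:pre}, and let $z$ be
the fundamental cycle of $T$.

\begin{thm}\label{t:loc}
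Assume that $T$ satisfies {\rm(A1)} and {\rm(A2)}, and that every $(-1)$-curve
of $T$ carries an arrow. Then $t$ is tame at $P$.
\end{thm}

The function $t=ab$ on $\C^2$ is a special case: after one blow-up, $T$ is a
single vertex with two arrows. The proof needs three lemmas.

Call a vertex {\it flat} if $f$ vanishes on all its edges. A flat vertex carries
no arrow, and it has $zE_v=0$ by \eqref{eq:bal}. At every other vertex
$\gcd(z_v,m_v)=1$, by (A1).

\begin{lem}\label{l:flat}
Let $T'$ be a connected component of the subgraph of flat vertices. Then
$(z_v,m_v)$ is the same coprime pair for all $v$ in $T'$ or adjacent to $T'$.
\end{lem}

\begin{proof}
On these vertices $\zeta$ has a constant value $c/e$, in lowest terms. So
$(z_v,m_v)=n_v(c,e)$, with $n_v=1$ outside $T'$. Write $Y=\sum n_vE_v=R+D$, where
$R$ is the reduced cycle with the same support. Then $D\ge0$ is supported on
$T'$, and $YD=0$. With $K$ the canonical class, rationality gives
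\[
1\le\chi(Y)=\chi(R)+\chi(D)-RD=1+(D^2-KD)/2 .
\]
As $T'$ contains no $(-1)$-curve, $KD\ge0$. Hence $D=0$.
\end{proof}

Let $y=(y_1,\dots,y_n)$ embed $(S,P)$ in $(\C^n,0)$, and let $E$ be the reduced
exceptional curve. Then $\psi=[y]\colon E\to\PP^{n-1}$ is a morphism. A
{\it special fibre} is a connected component $\Theta$ of the union of the curves
with $zE_v=0$.

\begin{lem}\label{l:psi}
{\rm(a)} The fibres of $\psi$ are single points and the special fibres. At each
point of $\psi(E)$, the curves $\psi(E_v)$ with $zE_v<0$ passing through it are
smooth and have linearly independent tangent vectors.

{\rm(b)} The rising edges with an end in a special fibre $\Theta$ form at most
one directed path, which begins and ends outside $\Theta$.
\end{lem}

\begin{proof}
(a) We have $H^1(\cO(-E))=0$, and $\cO(-z)$ is globally generated, so
$H^1(\cO(-z-E))=0$. Hence every section of $\cO_E(-z)$ comes from $\m_P$. It
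even comes from a linear form in $y$, because $\m_P^2$ restricts to zero. Now
$E$ is a tree of rational curves on which $\cO_E(-z)$ is nef. Let $q\in E_v$
with $zE_v<0$. There is a section with a simple zero at $q$ along $E_v$, which
vanishes identically on the subtree attached at $q$ (if any), and which is
nonzero at any other prescribed point. Both statements follow.

(b) By \eqref{eq:count}, as many edges rise to a vertex of $\Theta$ as from it.
So the edges in question split into directed paths which begin and end outside
$\Theta$. Assume that there are two, with last edges $uw$ and $u'w'$, and that
$\zeta(w)\le\zeta(w')$. Then $u$ lies between $w$ and $w'$, and
$\zeta(u)<\zeta(w)$. This contradicts (A2).
\end{proof}

\begin{rem}\label{r:branch}
The branches of $\{t=0\}\subset S$ are smooth, since $z_v=1$ at each vertex
carrying an arrow. Their tangents are distinct, since by (b) a special fibre
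carries at most one arrow.
\end{rem}

Let $S'$ be the surface obtained by contracting the flat curves. By Lemma
\ref{l:psi}(b), the image in $S'$ of a special fibre $\Theta$ is a point or a
chain of curves along which $\zeta$ strictly increases. Let $E_v$ belong to this
chain, and let $y_1$ generate $\cO(-z)$ near $\Theta$. There the function
\[
g_v=y_1^{m_v}/t^{z_v}
\]
has divisor $\sum_wf(v,w)E_w$, arrows included. By (b) its zeros and poles are
disjoint near $\Theta$, so $g_v$ is a holomorphic map to $\PP^1$. It is constant
on flat curves. On $E_v$ it has one simple zero and one simple pole, so it maps
$E_v$ isomorphically to $\PP^1$. It sends the later curves of the chain to $0$
and the earlier ones to $\infty$. Therefore
\begin{equation}\label{eq:sep}
\text{the maps $g_v$ separate the points of the image of $\Theta$ in $S'$.}
\end{equation}

Let $Q$ be a point of the exceptional curve of $S'$ which is not the node of a
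rising edge. All the components of $\{t=0\}$ through $Q$ have the same coprime
pair $(z_v,m_v)=(c,e)$. Let $C'$ be their reduced union. Near $Q$ we have
$\di(t)=eC'$ and $\di(y_1)=cC'$, where $y_1$ generates $\cO(-z)$. So there is a
function $\tau$ on $(S',Q)$ with $\di(\tau)=C'$ and $\tau^e=t$. The map
$h=y/\tau^c$ is holomorphic at $Q$, and $h_1(Q)\ne0$.

\begin{lem}\label{l:emb}
The map $(\tau,h)$ embeds $(S',Q)$.
\end{lem}

\begin{proof}
Consider the derivatives of $h$ at $Q$ along the smooth curves $E_v$ which
parametrize the branches of $C'$. Those with $zE_v<0$ are linearly independent
modulo $h(Q)$, by Lemma \ref{l:psi}(a). By Lemma \ref{l:psi}(b) at most one
branch has $zE_v=0$. Along it $h/h_1$ is constant and $h_1^e=g_v$, so the
derivative is a nonzero multiple of $h(Q)$. Hence all the derivatives are
independent. It follows that $h$ embeds the seminormalization of $C'$, which
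therefore equals $C'$. Since $\tau$ generates the ideal of $C'$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:loc}]
We use induction on the number of vertices. Let $p,p'\to P$ with
$t(p)=t(p')=s\ne0$ and $|y(p')|\le|y(p)|$. After passing to a subsequence we are
in one of two cases.

\smallskip
\noindent{\bf I. The case $|y(p)-y(p')|\asymp|y(p)|$.}
Decompose the fibre $\{t=s\}$ in the usual way. Over $E_v$ minus small discs
around the nodes it is a cyclic covering $F_v$ of degree $m_v$, on which
$|y|\asymp|s|^{\zeta(v)}$. Near a node it is a union of annuli. On these $|y|$
is comparable with a monomial $|a|^{z_v}|b|^{z_w}$, which is monotone in the
radial direction.

Choose a non-flat vertex $v_0$ at which $\zeta$ attains its maximum on $T$. It
has a neighbour $w$ with $f(v_0,w)=\pm1$. So $\gcd(m_{v_0},m_w)=1$, and $F_{v_0}$
is connected. By (A2), $\zeta$ does not decrease on the way from any vertex to
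$v_0$. Every component of $F_v$ meets an annulus of every edge at $v$. Hence $p$
and $p'$ can be joined to $F_{v_0}$, and so to each other, by paths on which
$|y|=O(|y(p)|)$.

\smallskip
\noindent{\bf II. The case $|y(p)-y(p')|=o(|y(p)|)$.}
We may assume that $p\to Q$ and $p'\to Q'$ in $S'$. Then $\psi(Q)=\psi(Q')$ and
$y_1(p')/y_1(p)\to1$. Thus $g_v(Q)=g_v(Q')$ for all the maps in \eqref{eq:sep},
and so $Q=Q'$.

Assume that $Q$ is the node of a rising edge. In suitable coordinates $(a,b)$,
the functions $t$ and $y_1$ are monomials with determinant $\pm1$. Hence $a$ and
$b$ are Laurent monomials in $t$ and $y_1$. Keep $t$ fixed and move $y_1$ along
the segment from $y_1(p)$ to $y_1(p')$. This defines a path in the chart from
$p$ to $p'$. As $y/y_1$ is holomorphic in $(a,b)$, we have $|dy|=O(|dy_1|)$
along it. So its length is $O(|y(p)-y(p')|)$.

In the remaining case we use $\tau$ and $h$. We may assume that
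$\tau(p')=\eta\tau(p)$ for a fixed $\eta$ with $\eta^e=1$. From $y_1=\tau^ch_1$
we get $\eta^c=1$, so $\eta=1$.

The function $\tau$ is tame at $Q$. This is clear if $Q$ is a smooth point of
$E$. If $Q$ is a node of $E$, then $T$ has at least two vertices, and $\tau=ab$
is tame by induction. If $Q$ is the image of a flat component $T'$, then by
Lemma \ref{l:flat} all multiplicities of $\tau$ on $T'$ equal $1$. So the
fundamental cycle of $T'$ is reduced, (A1) and (A2) are trivial for $T'$, and
the induction applies again.

By Lemma \ref{l:emb}, $p$ and $p'$ are joined in a fibre of $\tau$ by a path
whose image under $h$ has diameter $O(|h(p)-h(p')|)$. Multiplying by $|\tau|^c$
we obtain the required estimate for $y$.
\end{proof}

\section{The case of large degree}\label{s:large}

Assume that $\Gamma$ satisfies (A0), and let $X$ be any singularity with graph
$\Gamma$. By rationality $\cO(-Z)$ is trivial near each Tjurina component. So
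$C$ is a Cartier divisor on $\bX$, and $\rho^*C=Z$. The line bundle
$L=\cO_C(-C)$ has multidegree $l=(l_v)$, and $\m=H^0(\cO_{\bX}(-C))$.

Every $(-1)$-curve $E_0$ in a Tjurina component $T$ carries an arrow. Indeed, it
has at most two neighbours in $T$, because three neighbours would give
$\chi(2E_0+E_1+E_2+E_3)=0$. Without an arrow it could be contracted, contrary to
the minimality of $\tX$. At the points of $C$ which do not come from Tjurina
components, $\bX$ is smooth and $C$ has normal crossings. So Theorem \ref{t:loc}
gives:
\begin{equation}\label{eq:tame}
\text{if $\Gamma$ is admissible, then every local equation of $C$ in $\bX$ is tame.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:blow}]
Either condition implies $\m\cO_{\tX}=\cO_{\tX}(-Z)$, by Theorem \ref{t:BFP}.
Hence $X_0=\bX$, and the Tjurina components are rational. If $X$ is LNE, then
$\Gamma$ is admissible by Theorem \ref{t:BFP} and Proposition \ref{p:nec}. The
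converse follows from \eqref{eq:tame} and Lemma \ref{l:fib}.
\end{proof}

In Theorem \ref{t:main}(1) the map $\varphi$ need not be an embedding, and we
control it only on certain tangent vectors. Let $t$ be a local equation of $C$
at $P$. In an embedding of $(\bX,P)$, let $\Sigma(t,P)$ be the set of limits of
the lines spanned by $p-p'$, where $p\ne p'$ tend to $P$ and $t(p)=t(p')\ne0$.
These limits are annihilated by $dt$ and by the differentials of the equations
of $\bX$, so they lie in the Zariski tangent space $T_PC$. The pairs $(p,p')$
form a threefold, and $\Sigma(t,P)$ is the fibre over $(P,P)$ of the closure of
the graph of $[p-p']$. Hence it is a projective set with
\begin{equation}\label{eq:dim}
\dim\Sigma(t,P)\le2 .
\end{equation}

\begin{lem}\label{l:suff}
Let $\Gamma$ be admissible, and let $t\in\m$ be a local equation of $C$ at all
singular points of $C$. Assume that $H^1(C,L)=0$, and that $H^0(C,L)$ separates
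all pairs of points, all tangent vectors at smooth points, and the vectors in
$\Sigma(t,P)$ at singular points $P$. Then $(X,o)$ is LNE.
\end{lem}

\begin{proof}
The bundle $L$ is globally generated. Multiplication by a general section shows
that $H^1(C,L^j)=0$ for $j\ge1$. Since $H^1(\cO_{\bX}(-jC))=0$ for $j\gg0$,
descending induction gives the same vanishing for all $j\ge1$. Hence
\begin{equation}\label{eq:onto}
\m\to H^0(C,L)\quad\text{is surjective.}
\end{equation}
Thus $\m$ generates $\cO_{\bX}(-C)$ and $\varphi$ is injective, so $\bX\to X_0$
is a homeomorphism.

Embed $X$ so that $t$ is a coordinate. At a singular point $P$ of $C$, the
differential of $x/t$ does not vanish on any line of $\Sigma(t,P)$. Hence
$|(x/t)(p)-(x/t)(p')|\asymp|p-p'|$ for $p,p'\to P$ in a common fibre of $t$. So
\eqref{eq:tame} implies that $t$ is tame on $X_0$. At a smooth point of $C$ the
map $\bX\to X_0$ is a local isomorphism. Now apply Lemma \ref{l:fib}.
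\end{proof}

The next lemma compares cycles on $\tX$ with reduced subcurves of $C$.

\begin{lem}\label{l:cyc}
Assume {\rm(A0)}. If the image of a cycle $0<Y\le Z$ has one-dimensional part
$B\ne\emptyset$, then $\deg L|_B=d(Y)$ and $\chi(\cO_B)\le\chi(Y)$. Every
subcurve $B\subset C$ arises from such a $Y$ with $\chi(\cO_B)=\chi(Y)$.
\end{lem}

\begin{proof}
The equality of degrees is clear. Put $I=\rho_*\cO(-Y)$. Then $\cO_{\bX}/I$ maps
onto $\cO_B$ with kernel of finite length, and it injects into $\rho_*\cO_Y$
with cokernel of finite length. As $R^1\rho_*\cO_Y=0$, the inequality follows.

Given $B$, add to its strict transform the smallest effective cycle on the
Tjurina components which makes the sum $Y$ anti-nef on them. Then $Y\le Z$, and
$I$ is the ideal of $B$. Moreover $R^1\rho_*\cO(-Y)=0$ by rationality. Hence
$\rho_*\cO_Y=\cO_B$.
\end{proof}

We also need a version of Halphen's theorem for reduced curves. The duality step
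in its proof is that of Catanese, Franciosi, Hulek and Reid \cite{CFHR}, and
part (a) is a case of their embedding theorem.

\begin{lem}\label{l:hal}
Let $C$ be a reduced projective curve, and let $l$ be a multidegree on $C$. For
a connected subcurve $B$ write $d_B$ for its degree and $p_B$ for its arithmetic
genus.
\begin{enumerate}
\item[(a)] If $d_B\ge2p_B+1$ for all $B$, then $H^1(I_\xi\otimes L)=0$ for every
$L\in\pic^l(C)$ and every subscheme $\xi$ of length two.
\item[(b)] Let $\Xi$ be a constructible family of such subschemes with
$\dim\Xi\le2$. If $d_B\ge\min\{2p_B+1,p_B+3\}$ for all $B$, then a general
$L\in\pic^l(C)$ has $H^1(I_\xi\otimes L)=0$ for all $\xi\in\Xi$.
\end{enumerate}
\end{lem}

\begin{proof}
If $H^1(I_\xi\otimes L)\ne0$, there is a nonzero map $I_\xi\otimes L\to\omega_C$.
Let $B$ be a connected component of the support of its image, and put
$J=I_\xi\cO_B$. The map induces an injection $J\otimes L\to\omega_B$. So $L|_B$
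is a subsheaf of $F=\mathcal Hom(J,\omega_B)$. By duality
$\chi(F)=-\chi(J)\le p_B+1$. Hence the colength $k$ of $L|_B$ in $F$ satisfies
\[
0\le k\le 2p_B-d_B .
\]
This proves (a). In case (b) we must have $d_B\ge p_B+3$, so $k\le p_B-3$. The
tangent space of the Quot scheme of $F$ at an invertible subsheaf $G$ of colength
$k$ is $\Hom(G,F/G)$, which has dimension $k$. Stratify $\Xi$ so that the sheaves
$F$ form flat families. We see that $L|_B$ lies in a constructible set of
dimension at most $2+(p_B-3)<p_B=\dim\pic(B)$. Restriction of line bundles from
$C$ to $B$ is surjective, and there are finitely many $B$. So a general $L$
avoids all these sets.
\end{proof}

The vanishing of $H^1(I_\xi\otimes L)$ implies that $H^1(L)=0$ and that $H^0(L)$
separates $\xi$.

\begin{proof}[Proof of Theorem \ref{t:main}]
(2) By Lemmas \ref{l:cyc} and \ref{l:hal}(a), $L$ is very ample and
$H^1(C,L)=0$. These two facts give \eqref{eq:onto} as above, so Lemma
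\ref{l:suff} applies to a general $t\in\m$.

\smallskip
(1) The fundamental cycle $z$ of a Tjurina component satisfies $z\le Z$ and
$d(z)=0$. By the hypothesis $p_a(z)\le0$, so the component is rational. Thus
admissibility is necessary, by Theorem \ref{t:BFP} and Proposition \ref{p:nec}.

Now let $\Gamma$ be admissible. We construct a Kodaira singularity in the sense
of Karras \cite{Ka}. If each $E_v^2$ is increased by $l_v$, then $Z$ becomes
numerically trivial. By the theorem of Winters \cite{Wi}, a smooth surface $W$
has a proper map $t$ to a disc whose central fibre is $Z$, with this modified
graph. Contract the Tjurina components in $W$. The central fibre becomes a
reduced curve $C$.

Choose $l_v$ distinct smooth points of $C$ on each $C_v$, and let $D$ be their
sum. After blowing them up in $W$, the strict transform of the central fibre has
graph $\Gamma$, and it contracts to a singularity $X$ \cite{Gr}. For this $X$ the
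exceptional curve of $\bX$ is $C$, and $L=\cO_C(D)$. The function $t\in\m$ is a
local equation of $C$ outside $D$. The sets $\Sigma(t,P)$ at the singular points
of $C$ do not depend on $D$.

Let $\Xi$ consist of the pairs of distinct points, the tangent vectors at smooth
points, and the sets $\Sigma(t,P)$. By \eqref{eq:dim} and Lemma \ref{l:cyc},
Lemma \ref{l:hal}(b) applies. A general $L\in\pic^l(C)$ is then globally
generated, so it has the form $\cO_C(D)$ with $D$ as above. The corresponding
$X$ is LNE by Lemma \ref{l:suff}.

\smallskip
(3) We vary the analytic structure by regluing. Let $(a,b)$ be coordinates at a
general point $q$ of a curve $E_v=\{a=0\}$. Cut out a neighbourhood of a small
disc around $q$ in $E_v$, and glue it back by
\[
(a,b)\mapsto\bigl(a\exp(\lambda a^{n-1}/b),\,b\bigr),\qquad \lambda\in\C,\ n\ge1 .
\]
The result is the resolution of a singularity with graph $\Gamma$. Let $Y$ be an
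effective cycle with coefficient $n$ at $E_v$. The gluing map is the identity
modulo $a^n$, so the scheme $Y$ is unchanged. So are the bundles $\cO_Y(E_w)$
with $w\ne v$. The bundle $\cO_Y(E_v)$ changes by the exponential of
$\pm\lambda[a^{n-1}/b]\in H^1(\cO_Y)$.

Assume that a Tjurina component $T$ is not rational. Take a minimal cycle $Y>0$
on $T$ with $H^1(\cO_Y)\ne0$, and let $E_v\le Y$. Then $H^1(\cO_Y)$ is a quotient
of $H^1(\cO_{E_v}(E_v-Y))$, which by duality is spanned by the classes of simple
poles at general points. Hence $[a^{n-1}/b]\ne0$ for general $q$, and $\cO_Y(-Z)$
is nontrivial for some analytic structure. But by Theorem \ref{t:BFP} this bundle
is globally generated of degree zero, hence trivial. So (A0) holds, and $\Gamma$
is admissible by Proposition \ref{p:nec}.

Next we reglue $\bX$ with $n=1$ at several smooth points of $C$. The classes
$[1/b]$ span $H^1(\cO_C)$, so every element of $\pic^l(C)$ occurs as $L$. All of
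them are therefore globally generated, and the Abel map $D\mapsto\cO_C(D)$ is
surjective. At a general $D$ its differential $H^0(\cO_D(D))\to H^1(\cO_C)$ is
onto. Hence $H^1(C,L)=0$ for some analytic structure, which we now fix.

Let $0<Y\le Z$ with $p_a(Y)\ge1$. By (A0) it contains an L-node, so it defines a
curve $B$ as in Lemma \ref{l:cyc}, with $\chi(\cO_B)\le0$. Then
\[
h^0(B,L)=d(Y)+\chi(\cO_B)\le d(Y)+1-p_a(Y).
\]
If $h^0(B,L)\le2$, then $\varphi$ maps $B$ to a line, bijectively by Lemma
\ref{l:inj}. This forces $B\cong\PP^1$, contrary to $\chi(\cO_B)\le0$. Therefore
$d(Y)\ge p_a(Y)+2$.
\end{proof}

\section{The minimally elliptic case}\label{s:ell}

We prove Corollary \ref{c:ell}. By Laufer \cite{La}, a minimally elliptic
singularity has multiplicity $\max\{2,-Z^2\}$, and $\chi(Y)\ge0=\chi(Z)$ for all
$Y>0$. On its minimal resolution $K\equiv-Z$, and every connected proper
subconfiguration is rational.

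If $-Z^2\le2$, then $X$ is a non-rational double point. Its tangent cone is not
reduced, so $X$ is not LNE \cite{FS}.

Let $-Z^2\ge3$. We may assume that $m_v=1$ at all L-nodes. Indeed, this is
necessary by Theorem \ref{t:BFP}, and it holds for the listed singularities
because $K\equiv-Z$. A cycle $0<Y\le Z$ with $p_a(Y)\ge1$ has $p_a(Y)=1$ and
contains every L-node, so $d(Y)=-Z^2$. By parts (1) and (2) of Theorem
\ref{t:main}, $X$ is LNE if and only if $\Gamma$ is admissible.

On the minimal resolution increase each $E_v^2$ by $l_v$. Then $ZE_v=KE_v=0$ for
all $v$, so we obtain a configuration from Kodaira's list. The types $I_n$ give
the simple elliptic and cusp singularities. Their Tjurina components are chains
with $z_v=m_v=1$, or a single $(-1)$-curve with $z_v=1$, $m_v=2$. These graphs
are admissible.

For the other types $\Gamma$ is a tree of rational curves, and the curves of
multiplicity one are ends. So there is exactly one Tjurina component $T$. Let $k$
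be the number of L-nodes. If $k\le2$ and $\Gamma$ is admissible, then by Remark
\ref{r:branch} the curve $C$ is $\PP^1$, or two copies of $\PP^1$ meeting in one
node. This contradicts $\chi(\cO_C)\le\chi(Z)=0$. The cases with $k\ge3$ are the
following.
\[
\begin{array}{c|c|c|c|c}
\hline
\text{type} & k & T & z & m\\
\hline
IV & 3 & \text{one $(-1)$-curve} & 1 & 3\\
IV^* & 3 & D_4 & (2;1,1,1) & (3;2,2,2)\\
I_n^* & 3 & A_{n+2} & (1,1,\dots,1) & (1,2,\dots,2)\\
I_n^* & 4 & A_{n+1} & (1,\dots,1) & (2,\dots,2)\\
\hline
\end{array}
\]
Each of them satisfies (A1) and (A2). This proves Corollary \ref{c:ell}.

\section{The case of line arrangements}\label{s:arr}

In this section we prove Theorem \ref{t:univ}. A simple matroid $M$ of rank
three on $\{1,\dots,r\}$, $r\ge3$, is a family of proper subsets of size at least
two, called {\it blocks}, such that each pair of elements lies in exactly one
block. It is {\it representable} over $\C$ if there are $r$ distinct lines in
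$\PP^2$ whose maximal concurrent subsets are the blocks. Dually, one can use
points and collinearity.

The graph $\Gamma(M)$ has a vertex $E_i$ for each element $i$. A block of size
two gives an edge. A block $\sigma$ of size at least three gives a $(-1)$-vertex
$E_\sigma$, joined to the $E_i$ with $i\in\sigma$. All genera are zero, and
$E_i^2=-r-n_i$, where $n_i$ is the number of vertices $E_\sigma$ adjacent to
$E_i$.

The cycle $Z=\sum E_i+\sum|\sigma|E_\sigma$ satisfies $ZE_i=-1$ and
$ZE_\sigma=0$. So $\Gamma(M)$ is negative definite. Every nonzero anti-nef cycle
has coefficient at least $1$ at each $E_i$, hence at least $|\sigma|$ at
$E_\sigma$. Thus $Z$ is the fundamental cycle. The Tjurina components are the
single vertices $E_\sigma$, and $\Gamma(M)$ is admissible.

\begin{proof}[Proof of Theorem \ref{t:univ}(1)]
Let $X$ be LNE with graph $\Gamma(M)$. The components $C_i$ of $C$ meet exactly
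as the blocks prescribe. By Theorem \ref{t:BFP} and Lemma \ref{l:inj}, $\varphi$
is injective and maps each $C_i$ to a line. Any two of these lines meet, and they
are not all concurrent. So they lie in a plane, where they represent $M$.

Conversely, let $f_r$ be the equation of an arrangement representing $M$, and let
$f_{r+1}$ be a general form of degree $r+1$. The blow-up of
$X=\{f_r+f_{r+1}=0\}\subset\C^3$ is smooth, and its exceptional curve is the
arrangement. From $CC_i=-1$ we get $C_i^2=-r$. Hence $X$ has graph $\Gamma(M)$.
It is LNE by \cite{MP}, or by Theorem \ref{t:blow}.
\end{proof}

\begin{ex}
For the Fano plane, $\Gamma(M)$ is the Heawood graph, with self-intersections
$-10$ and $-1$ on the two sides of its bipartition. It is admissible, but no
singularity with this graph is LNE.
\end{ex}

For part (2) we encode equations by matroids. The method is that of von Staudt
and Mn\"ev \cite{Mn}, with a generic shift of the variables as in Lafforgue
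\cite{Laf}. Kim, de Mesmay and Miltzow \cite{KMM} gave a polynomial reduction
over the real numbers. We include the argument that we need over $\C$.

\begin{proof}[Proof of Theorem \ref{t:univ}(2)]
By introducing new variables we may assume that each equation is a sum of terms
$\pm1$, $\pm x_i$, $\pm x_ix_k$. Substitute $x_i=y_i-\alpha_i-\beta_i$. The
$j$-th equation takes the form $A_j=B_j$. Here each side is a sum of monic
monomials of degree at most two in $\alpha,\beta,y$, with repetitions allowed.

Take further variables $\gamma_j,\delta_j$. Let $V$ be a set of symbols for
\begin{itemize}
\item[--] the constants $0$ and $1$, the variables
$\alpha_i,\beta_i,y_i,\gamma_j,\delta_j$, and the quadratic monomials in
$\alpha,\beta,y$;
\item[--] the sums obtained by adding the terms of $A_j$ one at a time to
$\gamma_j$, and the terms of $B_j$ one at a time to $\delta_j$;
\item[--] elements $w_j$, subject to
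$(\gamma_j+A_j)+\delta_j=w_j=(\delta_j+B_j)+\gamma_j$.
\end{itemize}
The definitions of these symbols are relations of the form $u+v=w$ or $uv=w$.
They have a solution if and only if the given system has one.

If $x$ solves the system, then the relations have a solution in which all symbols
take distinct values. Indeed, put $y_i=x_i+\alpha_i+\beta_i$, so that the symbols
become polynomials in $\alpha,\beta,\gamma,\delta$. The monomials have distinct
leading forms, which are products of the forms $\alpha_i$, $\beta_i$,
$\alpha_i+\beta_i$. The different chains of partial sums and the $w_j$ are
distinguished from each other, and from the monomials, by the variables
$\gamma,\delta$ which they involve. Two sums in one chain differ by a nonempty
sum of monomials. This difference is nonzero, because the leading forms have
positive coefficients. So general values of $\alpha,\beta,\gamma,\delta$ will do.

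We now define $M$, thinking of its elements as points. The set $V\cup\{\infty\}$
is one block $\ell$. To each relation we attach three pairs in $\ell$:
\[
\{\infty,\infty\},\ \{0,w\},\ \{u,v\}\ \text{ for }u+v=w;\qquad
\{0,\infty\},\ \{1,w\},\ \{u,v\}\ \text{ for }uv=w .
\]
In each case the three pairs are mutually disjoint. For each relation we add four
new elements, the vertices of a complete quadrangle. We match its three pairs of
opposite sides with the three pairs above. Each side, together with its element
of $\ell$, is a block of size three. All remaining pairs of elements are blocks
of size two. Adjacent sides receive different elements of $\ell$, so $M$ is a
simple matroid of rank three. It is computed in polynomial time.

We use Desargues' involution theorem and its converse. They say that three
disjoint pairs of points on a line are cut out by the opposite sides of a
complete quadrangle, with no vertex on the line, if and only if they are pairs of
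one projective involution. For the pairs above the involution must be
$s\mapsto w-s$ or $s\mapsto w/s$. So the condition is precisely $u+v=w$ or
$uv=w$. In a representation of $M$, choose the coordinate on $\ell$ in which
$0,1,\infty$ have their usual values. We obtain a solution of the relations.

Conversely, a solution with distinct values gives a quadrangle for each relation.
One quadrangle together with $\ell$ has no collinear triples besides the
prescribed ones. Move the quadrangles by independent general projectivities
fixing $\ell$ pointwise. These form a connected group which is transitive on
$\PP^2\setminus\ell$. A triple of points which meets two quadrangles contains
exactly one vertex of some quadrangle, so it is now not collinear. Hence $M$ is
representable.

By part (1), $\Gamma(M)$ is the required graph. Finally, the systems of equations
$x_i^2=x_i$ and $x_i+x_j+x_k=1$ express the NP-complete one-in-three
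satisfiability problem. This gives the last assertion of the theorem.
\end{proof}

\end{document}
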